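\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\tO}{\widetilde O}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Helical necks in minimal hypersurfaces]{Helical necks and the topology of minimal hypersurfaces in $\R^4$ with catenoidal ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider periodic embedded minimal hypersurfaces in $\R^4$ that are asymptotic to products of catenoidal or planar ends with a line. We prove that a surface of genus $g$ with $m$ ends is the cross-section of such a hypersurface if and only if $m\ge3$ or $g=0$. In particular, the L\'opez--Ros theorem and the Hoffman--Meeks inequality both fail in this class.
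\end{abstract}

\maketitle

\section{Introduction}

The graph $z=u$ of a function on a Euclidean domain is minimal when
\begin{equation}\label{mse}
\mathcal M(u):=\Div\frac{\nn u}{\sqrt{1+|\nn u|^2}}=0 .
\end{equation}
A complete embedded minimal surface $S\subset\R^3$ of finite total curvature is a closed surface of genus $g$ with $m$ punctures. After a rotation, its ends are graphs over $x\in\R^2$, for large $r=|x|$, of the form
\begin{equation}\label{ends}
u_k=a_k\log r+b_k+\frac{d_k\cdot x}{r^2}+w_k,\qquad |w_k|+r|\nn w_k|\le Cr^{-3/2};
\end{equation}
see \cite{schoen}. The pair $(g,m)$ is strongly restricted. If $m=1$, then $S$ is a plane. Schoen \cite{schoen} proved that $m=2$ gives only the catenoid, and L\'opez and Ros \cite{lr} proved that $g=0$ forces $m\le2$. Hoffman and Meeks conjectured that $m\le g+2$ in general. Meeks, P\'erez and Ros \cite{mpr} showed that $m$ is bounded by a function of $g$.

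\medskip
The product $S\times\R$ is a minimal hypersurface in $\R^4$. We ask whether these restrictions hold for all minimal hypersurfaces that look like such a product far from the axis. Write points of $\R^4$ as $(x,x_3,z)$, with $x\in\R^2=\C$. We say that a connected, properly embedded minimal hypersurface $\Sigma\subset\R^4$ is \emph{of type $(g,m)$} if the following hold.
\begin{itemize}
\item[(i)] $\Sigma$ is periodic in $x_3$ and transversal to the hyperplanes $x_3=\text{const}$. Its sections by these hyperplanes are closed orientable surfaces of genus $g$ with $m$ punctures.
\item[(ii)] For large $R$, the height $z$ is bounded on $\Sigma\cap\{r\le R\}$, and $\Sigma\cap\{r>R\}$ consists of $m$ graphs $z=u_k(x,x_3)$ that satisfy \eqref{ends}.
\end{itemize}
The problem is to decide which types occur. It is a topological counterpart of Gibbons' question for phase transitions, where one asks whether the behaviour at infinity forces a reduction of dimension. We have not seen it stated in print, and we know of no earlier example whose type is not that of a product. The answer is as follows.

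\begin{theorem}\label{t1}
Let $g\ge0$ and $m\ge1$. A minimal hypersurface of type $(g,m)$ exists if and only if $m\ge3$ or $g=0$.
\end{theorem}

Thus Schoen's restriction on the genus survives, while those of L\'opez--Ros, Hoffman--Meeks and Meeks--P\'erez--Ros do not. The theorem does not decide the Hoffman--Meeks conjecture in $\R^3$. It does show that a proof of that conjecture must use some argument that is not valid in $\R^3\times S^1$.

\medskip
Our examples are invariant under the screw motions
\begin{equation}\label{screw}
(x,x_3,z)\mapsto(e^{i\vartheta}x,\ x_3+\vartheta,\ z),\qquad\vartheta\in\R .
\end{equation}
They consist of $m$ almost horizontal sheets joined by $N$ thin catenoidal necks. Each neck runs along a helix, and the helices cluster around the axis. We now describe them precisely.

Give each neck $i=1,\dots,N$ a \emph{level} $\ell(i)\in\{1,\dots,m-1\}$. A neck of level $\ell$ joins the sheets $\ell$ and $\ell+1$. Let $n_\ell\ge1$ be the number of necks of level $\ell$. A \emph{configuration} consists of distinct points $P_1,\dots,P_N\in\C$ and weights $\gamma_1,\dots,\gamma_{m-1}>0$. It is \emph{balanced} if
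\begin{equation}\label{bal}
F_i:=\gamma_{\ell(i)}\overline{P_i}+2\sum_{\substack{\ell(j)=\ell(i)\\ j\ne i}}\frac{\gamma_{\ell(j)}}{P_i-P_j}-\sum_{\ell(j)=\ell(i)\pm1}\frac{\gamma_{\ell(j)}}{P_i-P_j}=0\quad\text{for all } i .
\end{equation}
It is \emph{symmetric} if $P_{i'}=\overline{P_i}$ for some involution $i\mapsto i'$ that preserves levels. In that case $F_{i'}=\overline{F_i}$. A symmetric balanced configuration is \emph{non-degenerate} if the differential of $(P,\gamma)\mapsto F$, restricted to symmetric configurations, maps onto $\{F: F_{i'}=\overline{F_i}\}$. Finally, set $M_\ell=n_\ell\gamma_\ell$ and $M_0=M_m=0$. The sheets will be disjoint at infinity if
\begin{equation}\label{conc}
2M_\ell>M_{\ell-1}+M_{\ell+1},\qquad \ell=1,\dots,m-1 .
\end{equation}

\begin{theorem}\label{t2}
Let $(P,\gamma)$ be a symmetric, balanced, non-degenerate configuration that satisfies \eqref{conc}. For every small $\ve>0$ there is a minimal hypersurface of type $(N-m+1,m)$ that is invariant under \eqref{screw}. As $\ve\to0$, its $i$-th neck has radius $\ve(\gamma_{\ell(i)}+o(1))$ and follows a helix through
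\[
x=\frac{P_i+o(1)}{\sqrt{|\log\ve|}},\qquad x_3=0,
\]
and its ends satisfy $a_k=\ve(M_{k-1}-M_k+o(1))$ and $d_k=0$.
\end{theorem}

Without its first term, \eqref{bal} is Traizet's balancing condition for minimal surfaces in $\R^3$ \cite{traizet}. The new term is a tension: a neck that follows a curved line is pulled inwards by a force of order $\ve^2|\log\ve|$ times the curvature. Multiplying \eqref{bal} by $\gamma_{\ell(i)}P_i$ and summing gives
\[
\sum_i\gamma_{\ell(i)}^2|P_i|^2=\sum_\ell M_\ell M_{\ell+1}-\sum_\ell n_\ell(n_\ell-1)\gamma_\ell^2 .
\]
In $\R^3$ the left side is absent. The repulsion between adjacent levels must then be cancelled by the attraction within levels, which requires genus. Here the tension cancels it instead.

\medskip
Several ingredients of the proof come from earlier work. Screw symmetry, with a logarithmically large self-interaction balanced against the interaction of nearby helices, was used by D\'avila, del Pino, Medina and Rodiac \cite{ddmr} to disprove a Gibbons-type conjecture for the Ginzburg--Landau equation. Guerra and Musso \cite{gm} used it for clusters of Euler vortices of both signs. Matching catenoids to singular solutions of the linearized equation, modulo finitely many obstructions, is the linearized doubling method of Kapouleas \cite{kap}. We take tilted catenoids in Fermi coordinates from Kapouleas and McGrath \cite{km}. The case $m=2$ of Theorem \ref{t1} adapts the reflection argument of \cite{schoen}. Minimal hypersurfaces with necks concentrated at points are constructed in \cite{kp,kz}, and circle-invariant ones in $S^4$ are obtained by min-max methods in \cite{wang}.

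\medskip
Sections \ref{s2} and \ref{s3} construct an approximate solution, and Section \ref{s4} estimates its mean curvature. Sections \ref{s5}--\ref{s7} correct it up to a finite-dimensional error. Section \ref{s8} removes that error and proves Theorem \ref{t2}. Section \ref{s9} solves \eqref{bal} and proves Theorem \ref{t1}. Two linear results are proved in the Appendix.

\section{Finding the approximate sheets}\label{s2}

Put $\Lambda=|\log\ve|$. We write $f\lesssim g$, or $f=\tO(g)$, if $|f|\le C\Lambda^Cg$ with $C$ independent of $\ve$. The symbol $O$ involves no power of $\Lambda$. In expansions around a neck, with coordinate $y$, the remainders may be differentiated any fixed number of times, at the cost of a factor $|y|^{-1}$ each time. We fix a smooth function $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Green's function for the screw-invariant Laplacian}
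The map $(x,x_3,z)\mapsto(e^{-ix_3}x,z)$ identifies the orbit space of \eqref{screw} with $\R^3$. We identify invariant hypersurfaces and functions with their images there. In polar coordinates $x=re^{i\theta}$, the orbits have speed $V$ and the quotient metric is $\bar g+dz^2$, where
\[
V=\sqrt{1+r^2},\qquad \bar g=dr^2+r^2V^{-2}d\theta^2,\qquad V\,dA_{\bar g}=dx .
\]
On invariant functions, the Laplacian in $(x,x_3)$ becomes
\[
L=\Delta_x+\pp_\theta^2=V^{-1}\Div_{\bar g}(V\nn_{\bar g}\,\cdot\,).
\]
For large $r$, derivatives and H\"older norms of a function of $x$ always refer to its invariant extension to the variables $(x,x_3)$. There $|f|_j$ denotes the $C^{j,1/2}$ norm on the ball of radius $1/4$ around the given point. If $f=a\log r+w$, we set
\[
[f]=|a|+\sup_{r\ge2}\big(r^{3/2}|w|+r^{5/2}|\nn w|_1\big).
\]

For $p$ near the origin let
\[
h_p=\big(V/V(p)\big)^{1/2},\qquad \hat g_p=h_p^2\,(\bar g+dz^2).
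\]
The volume of an invariant hypersurface, per unit of $x_3$, is $V(p)$ times the $\hat g_p$-area of its image. As in \cite{hl}, the two mean curvatures are therefore related by
\begin{equation}\label{HH}
H=h_p\hat H .
\end{equation}
Let $y=y_p(x)$ be geodesic normal coordinates at $p$ for the metric $h_p^2\bar g$, chosen so that the matrix $dy_p(p)$ is symmetric and positive. Then $dy_p(p)=I+O(|p|^2)$. These coordinates are defined on a fixed disc $B_{2r_0}$ around the origin, with $r_0<1/4$. A direct computation gives
\begin{equation}\label{conj}
L(h_p^{-1}f)=h_p\,(\Delta_{h_p^2\bar g}+q_p)f
\end{equation}
for a smooth function $q_p$.

\begin{lemma}\label{green}
For small $|p|$ there is a function $G_p$, depending continuously on $p$, with $LG_p=2\pi V(p)\delta_p$, $[G_p]\le C$, and $G_p-V(p)\log r\to0$ at infinity. In $B_{r_0}$,
\[
h_pG_p=\log|y|+f_p,\qquad \|f_p\|_{C^1}\le C,\qquad f_p=f_p(0)+\nn f_p(0)\cdot y+O(|y|^{7/4}).
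\]
\end{lemma}

\begin{proof}
In normal coordinates the Laplacian of $\log|y|$ is bounded away from $y=0$. By \eqref{conj},
\[
L\big(\eta(r/r_0)h_p^{-1}\log|y|\big)=2\pi V(p)\delta_p+E,
\]
where $E=O(1+|\log|y||)$ has compact support. We subtract the solution of $Lf=E$ given by Proposition \ref{outer} with $q=8$. By Morrey's inequality, $f_p$ is bounded in $C^{1,3/4}$, so its Taylor remainder is $O(|y|^{7/4})$. The operator in \eqref{conj} maps this remainder to $O(1+|\log|y||)$, and Schauder estimates on dyadic annuli bound its derivatives. The divergence theorem gives the coefficient of $\log r$. Continuity in $p$ follows from the uniqueness in Proposition \ref{outer}.
\end{proof}

\subsection{The heights of the $m$ sheets}
Our parameters are
\[
\mathbf a=(P,\gamma,c,\zeta,\beta),\qquad c_i>0,\quad\zeta_i\in\R,\quad\beta_i\in\C .
\]
They range over a small compact neighbourhood of a point $\mathbf a^0$. At $\mathbf a^0$, the pair $(P,\gamma)$ is the configuration of Theorem \ref{t2}, $c_i=\gamma_{\ell(i)}$ and $\zeta_i=0$. The value of $\beta$ at $\mathbf a^0$ is fixed in Section \ref{s8}. All estimates are uniform in $\mathbf a$. Define
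\[
b_1=0,\qquad b_{\ell+1}=b_\ell+2\ve\Lambda\gamma_\ell .
\]
For a neck $i$ of level $\ell$, define its position, radius and height by
\[
p_i=\Lambda^{-1/2}P_i,\qquad \tau_i=\ve c_i,\qquad z_i=\tfrac12(b_\ell+b_{\ell+1})+\ve\Lambda\zeta_i .
\]
Its tilt will be $\ve\Lambda^{1/2}\beta_i$. Writing $G_i=G_{p_i}$ and $h_i=h_{p_i}$, we take as the height of the $k$-th sheet
\[
u_k=b_k+\sum_{\ell(j)=k-1}\tau_jG_j-\sum_{\ell(j)=k}\tau_jG_j .
\]

Fix $\delta_0>0$ much smaller than all the distances $|P_i-P_j|$. For a neck $i$ of level $\ell$, put $u_i^+=u_{\ell+1}$ and $u_i^-=u_\ell$. By Lemma \ref{green} there are affine functions $\mu_i^\pm(y)=A_i^\pm+B_i^\pm\cdot y$ such that, for $|y|\le2\delta_0\Lambda^{-1/2}$,
\begin{equation}\label{exp}
h_i(u_i^\pm-z_i)=\pm\tau_i\log\frac{2|y|}{\tau_i}+\ve\Lambda^{1/2}\beta_i\cdot y+\mu_i^\pm(y)+\tO(\ve|y|^{7/4}).
\end{equation}
The first two terms describe the ends of a tilted catenoid, so $\mu=(\mu_i^\pm)$ measures the mismatch between sheets and necks. Let
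\[
D_{i,k}=\sum_{\ell(j)=k,\ j\ne i}c_j\frac{P_i-P_j}{|P_i-P_j|^2},\qquad D_i^+=D_{i,\ell}-D_{i,\ell+1},\qquad D_i^-=D_{i,\ell-1}-D_{i,\ell}.
\]

\begin{lemma}\label{mis}
As $\ve\to0$,
\begin{align*}
A_i^\pm&=\ve\Lambda\,\big[\pm(\gamma_\ell-c_i)-\zeta_i+o(1)\big],\\
B_i^\pm&=\ve\Lambda^{1/2}\big[\tfrac12(\pm\gamma_\ell-\zeta_i)P_i+D_i^\pm-\beta_i+o(1)\big].
\end{align*}
\end{lemma}

\begin{proof}
For $j\ne i$, Lemma \ref{green} gives
\[
G_j(p_i)=O(\log\Lambda),\qquad \nn G_j(p_i)=\frac{p_i-p_j}{|p_i-p_j|^2}+O(1).
\]
Hence $u_i^\pm-z_i=\pm\tau_iG_i+R^\pm$, where $R^\pm$ is smooth near $p_i$ and
\[
R^\pm(p_i)=\ve\Lambda(\pm\gamma_\ell-\zeta_i)+O(\ve\log\Lambda),\qquad\nn R^\pm(p_i)=\ve\Lambda^{1/2}D_i^\pm+O(\ve).
\]
Now multiply by $h_i$, and use $h_i(p_i)=1$ and $\nn h_i(p_i)=p_i/(2+2|p_i|^2)$. The regular part of $\tau_ih_iG_i$ contributes $O(\ve)$ to both coefficients. Since $\tau_i\log(2/\tau_i)=\ve\Lambda c_i+O(\ve)$, the formulas follow.
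\end{proof}

\section{Choice of the necks and the first approximate solution}\label{s3}

We first remove the mismatch by hand. For an affine function $\lambda(y)$ set
\[
v_i[\lambda]=\eta\big(\Lambda^{1/2}|y|/\delta_0\big)\,h_i^{-1}\lambda(y).
\]
Let $\tilde u_k$ be obtained from $u_k$ by subtracting $v_i[\mu_i^+]$ for each neck of level $k-1$, and $v_i[\mu_i^-]$ for each neck of level $k$. For $|y|\le\delta_0\Lambda^{-1/2}$, the new functions satisfy \eqref{exp} without the term $\mu_i^\pm$.

The reflection in the plane $z=z_i$ is an isometry of $\hat g_{p_i}$. Let $(y,t)$ be Fermi coordinates of $\hat g_{p_i}$ about this plane. Then
\begin{equation}\label{fermi}
\hat g_{p_i}=dt^2+\hat g_{ab}(y,t)\,dy^ady^b,\qquad \hat g_{ab}=\delta_{ab}+O(|y|^2+t^2),
\end{equation}
and $\hat g_{ab}$ is even in $t$. Moreover,
\[
y=y_{p_i}(x)+O(|z-z_i|^2),\qquad t=h_i(x)(z-z_i)+O(|z-z_i|^3).
\]
For $\ve^{1/2}\le|y|\le 3\ve^{1/4}$, passing to these coordinates changes the right side of \eqref{exp} by $\tO(\ve^3/|y|)$. So in this range the two sheets that meet neck $i$ are graphs
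\begin{equation}\label{sheet}
t=\pm\tau_i\log\frac{2|y|}{\tau_i}+\ve\Lambda^{1/2}\beta_i\cdot y+\tO(\ve|y|^{7/4}).
\end{equation}

Take the catenoid
\begin{equation}\label{cat}
(y,t)=(\tau_i\cosh s\;e^{i\omega},\ \tau_is),\qquad (s,\omega)\in\R\times S^1,
\end{equation}
and apply the smallest Euclidean rotation of $(y,t)$-space that takes $\{t=0\}$ to $\{t=\ve\Lambda^{1/2}\beta_i\cdot y\}$. Call the result $K_i$. The angle of rotation is $\tO(\ve)$. So for $|y|\ge\ve^{3/4}$ the ends of $K_i$ are graphs of the form \eqref{sheet}, with remainder $\tO(\ve^3|y|^{-2})$. For $|y|\ge\ve^{1/2}$ this remainder is $\tO(\ve|y|^2)$.

We define the approximate solution $\Sigma_0$ as follows. Near neck $i$ it equals $K_i$ for $|y|\le\ve^{1/2}$. For $\ve^{1/2}\le|y|\le2\ve^{1/2}$ we interpolate between the $t$-graphs of $K_i$ and of the two sheets, using $\eta(|y|/\ve^{1/2})$. Elsewhere $\Sigma_0$ consists of the graphs $z=\tilde u_k$.

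This is a connected, immersed, invariant hypersurface. Its cross-section consists of $m$ planes joined by $N$ necks, so it has genus $N-m+1$. The unit normal $\nu$ points alternately up and down on the sheets. When we regard a function on a sheet as a function of $x$, or conversely, we change its sign if $\nu$ points down. With this convention the mean curvature of the graph $z=u$ is $\mathcal M(u)$.

\section{The size of the error}\label{s4}

We count half of each neck as part of the adjacent sheet. On each sheet, let $\rho$ be the minimum of $1$ and the distances $|x-p_i|$ to the necks attached to that sheet. Thus $\rho$ is comparable to $|y|$ near a neck. At scale $\rho$, the geometry of $\Sigma_0$ is uniformly bounded.

We extend the notation $|f|_j$ to all of $\Sigma_0$. It is the $C^{j,1/2}$ norm on the intrinsic ball of radius $\rho/4$, after lengths are divided by $\rho$. For invariant functions define
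\[
\|\varphi\|_*=\sup_{r\le3}\rho^{-3/2}|\varphi|_2+\sum_{\text{sheets}}[\varphi],\qquad \|E\|_{**}=\sup_{\Sigma_0}\rho^{1/2}(1+r)^4|E|_0 .
\]
For $0<a<1$, let $\eta_{a,i}$ equal $\eta(|y|/\ve^a)$ on neck $i$ and its two sheets, and $0$ elsewhere. Put $\eta_a=\sum_i\eta_{a,i}$. For a family $\lambda=(\lambda_i^\pm)$ of affine functions set
\[
W[\lambda]=(1-\eta_{3/4})\sum_{i,\pm}Lv_i[\lambda_i^\pm],
\]
where each term is placed on the corresponding sheet.

\begin{lemma}\label{err}
The mean curvature of $\Sigma_0$ is $-W[\mu]+E_0$, with $\|E_0\|_{**}\lesssim\ve^{9/8}$.
\end{lemma}

\begin{proof}
Outside the regions $|y|\le2\ve^{1/2}$ we have $L\tilde u_k=-W[\mu]$. Also
\[
\mathcal M(\tilde u_k)-L\tilde u_k=O\big(|\nn\tilde u_k|^2|\nn^2\tilde u_k|\big)=\tO\big(\ve^3\rho^{-4}(1+r)^{-4}\big).
\]
This contributes $\tO(\ve^{3-7/4})=\tO(\ve^{5/4})$ to the norm.

On $K_i$, let $A$ be the Euclidean second fundamental form and $n=(n_y,n_t)$ the Euclidean unit normal. We have
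\[
|t|\lesssim\ve,\qquad|n_y|\lesssim\ve/|y|,\qquad|A|\lesssim\ve/|y|^2 .
\]
The second fundamental form for $\hat g_{p_i}$ is a bounded multiple of the restriction of $A+\Gamma^kn_k$ to $K_i$, where $\Gamma^k$ are the Christoffel symbols. By \eqref{fermi}, $\Gamma^t=O(|t|)$, and the other symbols are $O(|y|+|t|)$. The Euclidean trace of $A$ vanishes, so
\[
|\hat H|\le C\big[(|y|^2+t^2)|A|+|t|+(|y|+|t|)|n_y|\big]\lesssim\ve .
\]
In the interpolation region, $\Sigma_0$ differs from $K_i$ by $\tO(\ve|y|^{7/4})$, which changes $\hat H$ by $\tO(\ve|y|^{-1/4})$. Finally, $W[\mu]\lesssim\ve$ by Lemma \ref{mis}. By \eqref{HH}, the regions $|y|\le2\ve^{1/2}$ therefore contribute $\tO(\ve|y|^{1/4})=\tO(\ve^{9/8})$. The rescaled H\"older seminorms satisfy the same bounds.
\end{proof}

\section{The inner and outer problems}\label{s5}

Let $\mathbf n$ be an invariant vector field along $\Sigma_0$ that equals $\nu$ for $r\le1$ and $\pm e_z$ for $r\ge3/2$, interpolated by a fixed cut-off. Displace $\Sigma_0$ by $\varphi\mathbf n$. The new mean curvature is
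\[
H(\varphi)=-W[\mu]+E_0+\LL\varphi+Q(\varphi),
\]
where $\LL$ is linear. For small $\varphi,\varphi'$,
\begin{equation}\label{Q}
\|Q(\varphi)-Q(\varphi')\|_{**}\le C(\|\varphi\|_*+\|\varphi'\|_*)\|\varphi-\varphi'\|_*,\qquad Q(0)=0 .
\end{equation}
For $r\le3$ this follows by rescaling: the rescaled displacement has size $\rho^{1/2}\|\varphi\|_*$, and mean curvature scales like $\rho^{-1}$. For $r\ge2$ it follows from \eqref{mse}. Indeed, every nonlinear term there contains two first derivatives, of size $r^{-1}$, and a second derivative, of size $r^{-2}$.

We compare $\LL$ with two model operators. The first is the Jacobi operator of $K_i$, which in the coordinates \eqref{cat} is
\[
\LL_i=(\tau_i\cosh s)^{-2}\big(\pp_s^2+\pp_\omega^2+2\sech^2s\big).
\]
We identify the support of $\eta_{1/4,i}$ with part of $K_i$ by projecting in the $t$-direction. By \eqref{fermi} and \eqref{sheet}, this region of $\Sigma_0$ is, at scale $\rho$, within $\tO(\ve^{1/4})$ of the product of $K_i$ with a line.

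The second model is $L$. On the support of $1-\eta_{3/4}$ the sheets are graphs over $x$. At scale $\rho$ they are within $\tO(\ve/\rho)=\tO(\ve^{1/4})$ of horizontal hyperplanes. For $r\ge2$, \eqref{mse} gives $(\LL-L)\varphi=\tO(\ve^2r^{-4})\|\varphi\|_*$. Therefore
\begin{equation}\label{comp}
\begin{aligned}
\|(\LL-\LL_i)\varphi\|_{**}&\lesssim\ve^{1/4}\|\varphi\|_*&&\text{if }\operatorname{supp}\varphi\subset\operatorname{supp}\eta_{1/4,i},\\
\|(\LL-L)\varphi\|_{**}&\lesssim\ve^{1/4}\|\varphi\|_*&&\text{if }\operatorname{supp}\varphi\subset\operatorname{supp}(1-\eta_{3/4}).
\end{aligned}
\end{equation}

Our unknown is a function $E$ with $\|E\|_{**}<\infty$. Given $E$, we solve the \emph{inner problems} and the \emph{outer problems}
\begin{align}
\LL_i\psi_i&=\eta_{1/2,i}E&&\text{on }K_i,\label{in}\\
Lf_k&=(1-\eta_{1/2})E\big|_{\text{sheet }k}&&\text{in }\R^2,\label{out}
\end{align}
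with the right sides extended by zero. The solutions are selected in the next section. Let $\lambda_i^\pm[E]$ be the affine Taylor polynomial in $y$ of $h_if_k$ at $p_i$, where $k$ is the upper or lower sheet of neck $i$. Let $\tilde f_k$ be $f_k$ minus the corresponding terms $v_i[\lambda_i^\pm]$. Then $\tilde f_k$ and its gradient vanish at the necks attached to sheet $k$. Set
\[
\varphi[E]=\sum_i\eta_{1/4,i}\psi_i+(1-\eta_{3/4})\tilde f,
\]
where $\tilde f=\tilde f_k$ on sheet $k$. Define the linear operator $\mathcal K$ by
\[
\LL\varphi[E]=E-W[\lambda[E]]+\mathcal KE .
\]
If $E$ solves
\begin{equation}\label{fix}
E=-E_0-\mathcal KE-Q(\varphi[E]),
\end{equation}
then
\begin{equation}\label{proj}
H(\varphi[E])=-W\big[\mu+\lambda[E]\big].
\end{equation}

\section{Linear theory}\label{s6}

Both results of this section are proved in the Appendix.

\subsection{The outer problem}
\begin{prop}\label{outer}
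Let $q\in\{4,8\}$, and suppose that $\|E\|_{L^q(B_4)}+\sup_{r\ge1}r^4|E|_0\le1$. There is a unique $f\in W^{2,q}_{\rm loc}(\R^2)$ such that $Lf=E$ and $f-a\log r\to0$ at infinity for some $a\in\R$. It satisfies
\[
\|f\|_{W^{2,q}(B_4)}+[f]\le C .
\]
\end{prop}

\subsection{The inner problem}
We call $1$, $\cos\omega$ and $\sin\omega$ the low modes.
\begin{prop}\label{inner}
Let $e$ be H\"older continuous with compact support in $\R\times S^1$. The equation
\[
(\pp_s^2+\pp_\omega^2+2\sech^2s)\psi=e
\]
has a unique solution such that $\psi=O(\cosh^{3/2}s)$ and the low modes of $\psi$ and $\pp_s\psi$ vanish at $s=0$. For $\kappa\in\{5/4,3/2\}$,
\[
|\psi(s,\omega)|\le C\cosh^\kappa s\ \big\|e\cosh^{-\kappa}\big\|_{L^2(\R\times S^1)} .
\]
\end{prop}

\section{Solving the coupled problems}\label{s7}

\begin{prop}\label{solve}
For small $\ve$, equation \eqref{fix} has a unique solution with $\|E\|_{**}\le\ve^{17/16}$. It satisfies
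\[
\|\varphi[E]\|_*+|\lambda[E]|\lesssim\ve^{9/8},
\]
and $\lambda[E]$ is a continuous function of $\mathbf a$.
\end{prop}

\begin{proof}
We first show that, for every $E$,
\begin{equation}\label{lin}
\|\varphi[E]\|_*+|\lambda[E]|\lesssim\|E\|_{**},\qquad\|\mathcal KE\|_{**}\lesssim\ve^{1/16}\|E\|_{**}.
\end{equation}
We may assume $\|E\|_{**}=1$.

In \eqref{in}, the function $e=(\tau_i\cosh s)^2\eta_{1/2,i}E$ is supported in $|s|\le C\Lambda$. On its support,
\[
|e|_0\le C\rho^{3/2}\le C\ve^{1/8}\rho^{5/4}.
\]
Proposition \ref{inner}, with both values of $\kappa$, and Schauder estimates give
\begin{equation}\label{psi}
|\psi_i|_2\lesssim\min\{\rho^{3/2},\ \ve^{1/8}\rho^{5/4}\}.
\end{equation}

The right side of \eqref{out} is bounded by $C\rho^{-1/2}$ and vanishes for $|y|\le\ve^{1/2}$. On $B_4$, its $L^4$ norm is $\tO(1)$ and its $L^8$ norm is $\tO(\ve^{-1/8})$. By Proposition \ref{outer} and Morrey's inequality in the plane,
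\[
\|f_k\|_{C^{1,1/2}(B_4)}+[f_k]\lesssim1,\qquad\|f_k\|_{C^{1,3/4}(B_4)}\lesssim\ve^{-1/8}.
\]
In particular $|\lambda[E]|\lesssim1$. Since $\tilde f_k$ vanishes to first order at its necks, Taylor's formula and Schauder estimates give
\begin{equation}\label{ff}
|\tilde f_k|_2\lesssim\min\{\rho^{3/2},\ \ve^{-1/8}\rho^{7/4}\}\qquad\text{for }r\le3 .
\end{equation}
This proves the first bound in \eqref{lin}.

By \eqref{in} and \eqref{out}, $\mathcal KE$ is the sum of the errors in \eqref{comp} and the commutators
\[
[\LL_i,\eta_{1/4,i}]\psi_i\qquad\text{and}\qquad-[L,\eta_{3/4}]\tilde f_k .
\]
The first is supported where $\rho\approx\ve^{1/4}$, and the second where $\rho\approx\ve^{3/4}$. In these regions \eqref{psi} and \eqref{ff}, respectively, give the bound $\tO(\ve^{1/16}\rho^{3/2})$. This proves \eqref{lin}.

By Lemma \ref{err}, \eqref{Q} and \eqref{lin}, the right side of \eqref{fix} is a contraction of the ball $\|E\|_{**}\le\ve^{17/16}$. Its fixed point satisfies $\|E\|_{**}\lesssim\ve^{9/8}$.

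For continuity, fix $\ve$ and let $\mathbf a_n\to\mathbf a$. The approximate solutions converge smoothly on compact sets. Along a subsequence, $E$ converges locally uniformly, and $\psi_i$ and $f_k$ converge locally in $C^2$. The limits solve \eqref{in} and \eqref{out} with the normalizations of Section \ref{s6}, and so they are the solutions selected there. Hence the limit of $E$ solves \eqref{fix} and lies in the ball. By uniqueness it is the fixed point for $\mathbf a$.
\end{proof}

\section{The reduced problem}\label{s8}

\begin{proof}[Proof of Theorem \ref{t2}]
By \eqref{proj}, we must choose $\mathbf a$ so that
\begin{equation}\label{red}
\mu+\lambda[E]=0 .
\end{equation}
We use only symmetric parameters:
\[
P_{i'}=\overline{P_i},\qquad c_{i'}=c_i,\qquad\zeta_{i'}=\zeta_i,\qquad\beta_{i'}=\overline{\beta_i}.
\]
Every step of the construction commutes with the isometry $(x,x_3,z)\mapsto(\bar x,-x_3,z)$. So the coefficients of $\mu+\lambda[E]$ have the same symmetry. By non-degeneracy, we may also restrict $(P,\gamma)$ to an affine space of symmetric configurations, through the given one, on which $dF$ is bijective. Then \eqref{red} has as many unknowns as equations.

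Divide the constant terms in \eqref{red} by $\ve\Lambda$, and the linear terms by $\ve\Lambda^{1/2}$. By Lemma \ref{mis} and Proposition \ref{solve}, the resulting continuous map of $\mathbf a$ converges uniformly, as $\ve\to0$, to
\[
\Phi(\mathbf a)=\Big(\pm(\gamma_{\ell(i)}-c_i)-\zeta_i,\ \ \tfrac12(\pm\gamma_{\ell(i)}-\zeta_i)P_i+D_i^\pm-\beta_i\Big)_{i,\pm}.
\]
The first components vanish exactly when $c_i=\gamma_{\ell(i)}$ and $\zeta_i=0$. In that case the difference of the second components is
\[
\gamma_{\ell(i)}P_i+D_i^+-D_i^-=\overline{F_i},
\]
and their sum is $D_i^++D_i^--2\beta_i$. We therefore take $\beta_i=(D_i^++D_i^-)/2$ at $\mathbf a^0$. Then $\Phi(\mathbf a^0)=0$, and this triangular structure shows that $d\Phi(\mathbf a^0)$ is invertible. By Brouwer degree, \eqref{red} has a solution $\mathbf a_\ve$ for all small $\ve$, with $\mathbf a_\ve\to\mathbf a^0$. The corresponding hypersurface $\Sigma$ is minimal, hence smooth.

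It remains to check that $\Sigma$ is embedded. At $\mathbf a_\ve$ we have $|\mu|\lesssim\ve^{9/8}$. Fix $J$ so large that the last three terms of \eqref{exp} are $O(\ve)$ in the discs $|x-p_i|\le\Lambda^{-J}$. Outside these discs, and for $r\le2$, all the $G_j$ are $O(\log\Lambda)$. Together with \eqref{conc}, this gives
\[
\tilde u_{k+1}-\tilde u_k\ge C^{-1}\ve\,(\Lambda+\log_+r)
\]
everywhere outside the discs.

Consider now the disc of a neck $i$ of level $\ell$. Over it, the neck and its two sheets lie between the heights $b_\ell-o(\ve\Lambda)$ and $b_{\ell+1}+o(\ve\Lambda)$. Every other sheet $k$ lies at height $b_k+o(\ve\Lambda)$. The neck is a catenoid for $|y|\le\ve^{1/2}$. For larger $|y|$, by \eqref{exp}, its two sheets are at distance at least $C^{-1}\ve\Lambda$ from each other.

So $\Sigma_0$ is embedded, with the separations just listed. The displacement is $\tO(\ve^{9/8})(1+\log_+r)$, and it is small in $C^2$ at scale $\rho$. Hence $\Sigma$ is properly embedded as well. It is transversal to the hyperplanes $x_3=\text{const}$ because the orbits of \eqref{screw} are. The form of its ends follows from Lemma \ref{green} and the bound on $\|\varphi\|_*$.
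\end{proof}

\section{Balanced configurations and the proof of Theorem \ref{t1}}\label{s9}

The hyperplane has type $(0,1)$, and the product of a catenoid with a line has type $(0,2)$. For $m\ge3$ we apply Theorem \ref{t2}.

\subsection{Genus zero}
Take one neck on each level, with weights $\gamma_\ell=\ell(m-\ell)$. Then \eqref{conc} holds. Place the necks at real points $x_1<\dots<x_{m-1}$. The numbers $\gamma_\ell F_\ell$ are the partial derivatives of
\[
\frac12\sum_\ell\gamma_\ell^2x_\ell^2-\sum_\ell\gamma_\ell\gamma_{\ell+1}\log(x_{\ell+1}-x_\ell).
\]
This function has a positive definite Hessian on the convex set $x_1<\dots<x_{m-1}$. It tends to $+\infty$ at the boundary of that set and at infinity. Its minimum is thus a symmetric, balanced, non-degenerate configuration, and it gives type $(0,m)$.

\subsection{Positive genus}
Let $n=g+1\ge2$. In the two top levels we insert a small copy of the polygonal configuration of \cite{traizet}. The necks are placed as follows.
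\begin{itemize}
\item Each level $\ell\le m-3$ has one neck, at a real point $x_\ell$, with weight $\gamma_\ell=n\sqrt{\ell/(m-2)}$.
\item Level $m-1$ has one neck, at a real point $\xi$, with weight $\alpha$ close to $n-1$.
\item Level $m-2$ has $n$ necks of weight $1$, at the points $\xi+\delta q_j$, where $\delta>0$ is small.
\end{itemize}
Here $x_1<\dots<x_{m-3}<\xi$. The $q_j$ are the roots of a real monic polynomial $\Pi(w)$ close to $w^n-\sigma$, with $\Pi(0)=-\sigma$ and a fixed sign $\sigma=\pm1$. Write $\gamma_*=\gamma_{m-3}$ and $x_*=x_{m-3}$. If $m=3$, the terms containing $\gamma_*$ are absent.

We replace the equations \eqref{bal} for the two top levels by the equivalent ones
\begin{align}
\delta F_j&=\frac{\Pi''(q_j)}{\Pi'(q_j)}-\frac\alpha{q_j}+\delta(\xi+\delta\bar q_j)-\frac{\delta\gamma_*}{\xi-x_*+\delta q_j}=0,\label{poly}\\
\alpha F_{\rm top}+\sum_jF_j&=(n+\alpha^2)\xi+\delta\sum_j\bar q_j-\sum_j\frac{\gamma_*}{\xi-x_*+\delta q_j}=0 .\label{tot}
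\end{align}
The whole system now extends smoothly to $\delta=0$.

At $\delta=0$, \eqref{poly} says that $w\Pi''-\alpha\Pi'$ vanishes at each $q_j$. This holds for $\Pi=w^n-\sigma$ and $\alpha=n-1$, since that polynomial is then zero. Consider a variation $\dot\Pi=\sum_{k=1}^{n-1}\pi_kw^k$, $\dot\alpha$ in the kernel of the linearization. Then
\[
\sum_{k=1}^{n-1}k(k-n)\pi_kw^{k-1}-n\dot\alpha\,w^{n-1}
\]
vanishes at $n$ points, so the variation is zero. The linearization is therefore bijective, since \eqref{poly} amounts to $n$ real equations.

At $\delta=0$, the left sides of the remaining equations are positive multiples of the partial derivatives of
\[
\frac12\sum_{\ell\le m-3}\gamma_\ell^2x_\ell^2+\frac{n+\alpha^2}2\,\xi^2-\sum_{\ell\le m-4}\gamma_\ell\gamma_{\ell+1}\log(x_{\ell+1}-x_\ell)-n\gamma_*\log(\xi-x_*).
\]
As before, this function has a non-degenerate minimum, which does not depend on $\sigma$. The full linearization in $(\Pi,\alpha,x_\ell,\xi)$ is block triangular and invertible. The implicit function theorem gives a solution for small $\delta$, smooth in $\delta$, at which the linearization is still invertible. For $\delta>0$ it is a symmetric, balanced, non-degenerate configuration.

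We check \eqref{conc}. It holds for $\ell\le m-3$ because the square root is strictly concave. It holds for $\ell=m-2$ because $M_{m-3}$ and $\alpha$ are smaller than $n$. For $\ell=m-1$ it reads $2\alpha>n$, which is true if $n\ge3$.

If $n=2$, we need $\alpha>1$, and this is where $\sigma$ is used. Let $\phi=\xi-\gamma_*/(\xi-x_*)$, evaluated at $\delta=0$. Summing \eqref{poly} over $j$ and using $q_1q_2=-\sigma$, we get
\[
q_1+q_2=-2\sigma\delta\phi+O(\delta^2).
\]
Now multiply \eqref{poly} by $q_j$ and sum. Since $|q_j|^2=1+O(\delta)$ and $q_j^2=\sigma+O(\delta)$, we find
\[
\alpha=1+\delta^2\Big[1+\sigma\Big(\frac{\gamma_*}{(\xi-x_*)^2}-\phi^2\Big)\Big]+O(\delta^3),
\]
with the bracket evaluated at $\delta=0$. For one choice of $\sigma$ the bracket is at least $1$. Then $\alpha>1$ for small $\delta$.

In all cases $N=m-2+n$, so Theorem \ref{t2} gives type $(g,m)$.

\subsection{One or two ends}
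Let $\Sigma$ have type $(g,m)$ with $m\le2$. We show that $g=0$, following \cite{schoen}.

The total flux of a Killing field through one period of $\Sigma\cap\{r=R\}$ vanishes. We apply this to $\pp_z$ and to $z\pp_{x_j}-x_j\pp_z$ for $j=1,2$, and let $R\to\infty$. By \eqref{ends},
\[
\sum_ka_k=0,\qquad\sum_kd_k=0 .
\]
Suppose that all the $a_k$ vanish. Since $z$ is harmonic on $\Sigma$, integration by parts over one period shows that $z$ is constant. So $\Sigma$ is a hyperplane. This settles the case $m=1$.

If $m=2$ and $u_2>u_1$, it follows that $a_2=-a_1=a>0$ and $d_2=-d_1$. After a translation in $x$, we may assume that $d_1=d_2=0$. Let $\Omega$ be the component of $\R^4\setminus\Sigma$ that contains the regions above $u_2$ and below $u_1$. Denote by $X^*$ the reflection of a point $X$ in the hyperplane $\{x_1=T\}$.

Fix $T_0>0$. We claim that there is an $R_0$ such that, for all $T\ge T_0$,
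\begin{equation}\label{far}
X\in\overline\Omega,\quad x_1>T,\quad r\ge R_0\qquad\Longrightarrow\qquad X^*\in\Omega .
\end{equation}
Say that $z\ge u_2(X)$; the other case is the same. Let $r^*<r$ be the radial coordinate of $X^*$. Choose $R_1$ so that $|w_2|\le\frac a4\log2$ for $r\ge R_1$. There are three cases.
\begin{itemize}
\item If $r^*\le R_1$, then for large $R_0$ the point $X^*$ lies above all of $\Sigma\cap\{r\le R_1\}$.
\item If $R_1\le r^*\le r/2$, then $u_2(X)-u_2(X^*)\ge\frac a2\log2$.
\item If $r^*\ge r/2$, we use $r^2-r^{*2}=4T(x_1-T)$ and \eqref{ends} to get
\[
u_2(X)-u_2(X^*)\ge(x_1-T)\big(2aTr^{-2}-Cr^{-5/2}\big),
\]
which is positive for large $R_0$.
\end{itemize}
This proves \eqref{far}.

In particular, $(\Omega\cap\{x_1>T\})^*\subset\Omega$ for large $T$. Decrease $T$, and suppose that the inclusion first breaks down at some $T_1>T_0$. By \eqref{far}, it can break down only in a set that is compact modulo the period. As in Alexandrov's argument, either the reflection of $\Sigma\cap\{x_1>T_1\}$ touches $\Sigma$, or $\Sigma$ is orthogonal to $\{x_1=T_1\}$ at some point. By the maximum principle or Hopf's lemma, and by analyticity, $\Sigma$ is then symmetric in $\{x_1=T_1\}$. This contradicts \eqref{far}.

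Since $T_0$ is arbitrary, the inclusion holds for $T=0$. The same is true in every direction of the $x$-plane. So $\Sigma$ is invariant under rotations of $x$. Its cross-section is a connected surface of revolution with two ends, that is, an annulus. Hence $g=0$, and Theorem \ref{t1} is proved. \qed

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{outer}]
Write $E=\bar E(r)+E'$, where $E'$ has zero mean on circles. The radial part is solved by
\[
\bar f(r)=\int_0^\infty\log\max\{r,s\}\,\bar E(s)\,s\,ds=a\log r+\int_r^\infty\log\frac sr\,\bar E(s)\,s\,ds,
\]
where $a=\int_0^\infty\bar E(s)s\,ds$. The last integral is $O(r^{-2})$ and its derivative is $O(r^{-3})$. Together with the equation, this gives $[\bar f]\le C$.

For functions with zero mean on circles we have $\int|\pp_\theta f|^2\ge\int f^2$. So the Lax--Milgram lemma gives a solution of $Lf'=E'$ with finite energy $\int|\nn_xf'|^2+|\pp_\theta f'|^2$. Let $\chi=\min\{(5+r)^{5/2},K\}$, so that $|\pp_r\chi|\le\chi/2$. Testing the equation with $\chi^2f'$ gives
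\[
\int|\nn_x(\chi f')|^2+|\pp_\theta(\chi f')|^2-|\pp_r\chi|^2f'^2=-\int\chi^2f'E' .
\]
Hence $\|\chi f'\|_{L^2}\le\frac43\|\chi E'\|_{L^2}\le C$, and we let $K\to\infty$. The invariant extension of $f'$ solves the Poisson equation in $\R^3$. Interior estimates then give $|f'|_2\le Cr^{-5/2}$ for $r\ge2$. Local $L^q$ estimates give the bound on $f=\bar f+f'$ in $B_4$.

For uniqueness, let $Lf=0$. The mean of $f$ on circles is a regular radial harmonic function, so $a=0$. Then $f\to0$ at infinity, and $f=0$ by the maximum principle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inner}]
For the low modes we solve the ordinary differential equations with zero Cauchy data at $s=0$. The homogeneous solutions are
\[
\tanh s,\quad1-s\tanh s\quad(\text{mode }0),\qquad\sech s,\quad\sinh s+s\sech s\quad(\text{mode }1).
\]
For $s'$ between $0$ and $s$, the kernels in the variation of constants formula are bounded by $Ce^{|s-s'|}$. Since $\kappa>1$, the Cauchy--Schwarz inequality gives the estimate.

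For the remaining modes we have $\int|\pp_\omega\psi|^2\ge4\int\psi^2$. So the form $\int|\nn\psi|^2-2\sech^2s\,\psi^2$ is coercive, and there is a solution in $H^1$. Let $\chi=\cosh^{-\kappa}s$. Testing with $\chi^2\psi$ gives
\[
\int|\nn(\chi\psi)|^2-\big(2\sech^2s+\kappa^2\tanh^2s\big)(\chi\psi)^2=-\int\chi^2\psi\,e .
\]
The expression in parentheses is at most $9/4<4$. Hence $\|\chi\psi\|_{L^2}\le C\|\chi e\|_{L^2}$, and local $H^2$ estimates give the pointwise bound.

For uniqueness, let $e=0$. The low modes vanish because their Cauchy data do. A mode $k$ with $|k|\ge2$ is a combination of solutions that behave like $e^{\pm ks}$ at each end. If it is $O(\cosh^{3/2}s)$, it decays at both ends, and so it vanishes by coercivity.
\end{proof}

\end{document}
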